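\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\bbN}{\mathbb N}
\newcommand{\rs}{\restriction}
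\newcommand{\aem}{\models_{\mathrm{ae}}}

\title[Coordinate recognition]{Coordinate recognition: A short proof and a limiting example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah, Gannon, and Touchard characterized the full classes of structures
that recognize coordinates as those in which $x=x'\to y=y'$ is equivalent
to an $h$-formula. We give a short, self-contained proof of their theorem
for languages of any cardinality. The $h$-formula is found by comparing two
ideals on one index set, with no use of forcing, Beth definability, or the
Feferman--Vaught theorem. We also show that, contrary to a supplementary
assertion in their paper, coordinate recognition cannot be tested on
countable index sets, even in a finite language.
\end{abstract}

\maketitle

\section{Introduction}

A reduced product $\cM=\prod_\cI\cM_i$ comes with a Boolean algebra
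$\cP(\bbI)/\cI$ and with a projection $\pi_S\colon\cM\to\cM\rs S$ for each
element $S$ of this algebra. An isomorphism between reduced products need
not be compatible with these data. De Bondt, Farah, and Vignati \cite{DFV}
singled out the classes of structures for which it always is, and derived
rigidity theorems for them from forcing axioms. Such classes are said to
\emph{recognize coordinates}.

Our subject is the following theorem of Farah, Gannon, and Touchard.
Conditions \eqref{1.A}--\eqref{3.A} make up \cite[Theorem~1]{FGT}, and the
other two are added in \cite[Theorem~3.8]{FGT}. The definitions are recalled
in \S\ref{S.Prelim}.

\begin{thm}\label{T.A}
Let $\fC$ be a full class of structures in a language of any cardinality.
Then the following conditions are equivalent.
\begin{enumerate}
\item\label{1.A} $\fC$ recognizes coordinates.
\item\label{2.A} Each reduced product $\cM=\prod_\cI\cM_i$ of members of
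$\fC$ interprets $\cP(\bbI)/\cI$ together with the structures $\cM\rs S$
and the maps $\pi_S$, as a family indexed by $S\in\cP(\bbI)/\cI$.
\item\label{3.A} Modulo $\Th(\fC)$, some $h$-formula is equivalent to
$x=x'\to y=y'$.
\item\label{4.A} Each reduced product of members of $\fC$ interprets
$\cP(\bbI)/\cI$ together with the function $\supp_=$.
\item\label{5.A} Modulo $\Th(\fC)$, some $h$-formula is equivalent to
$x=z\to y=z$.
\end{enumerate}
When they hold, the interpretations in \eqref{2.A} and \eqref{4.A} can be
chosen uniformly.
\end{thm}

The difficulty is to produce a formula from \eqref{1.A}. The argument of
\cite{FGT} has two stages. First, $\supp_=$ is shown to be definable by
applying Beth's theorem to ultrapowers that are isomorphic under the
Continuum Hypothesis (CH). A L\'evy collapse is used to remove CH, and an
elementary submodel of $H_\theta$ together with the Feferman--Vaught theorem
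is used to reach uncountable index sets. Second, the definition is converted
into an $h$-formula by a theorem of Omarov \cite[Proposition~2.11]{FGT}.
Uncountable languages require a further absoluteness argument.

We obtain the $h$-formula in one step (Proposition~\ref{P.main}). Let
$\delta$ be the formula in \eqref{3.A}. We take a family of tuples realizing
all satisfiable formulas and reduce it modulo two ideals. The first makes
$\delta$ true almost everywhere, and the second does so for the $h$-formulas
that follow from $\delta$. The two resulting tuples satisfy the same
$h$-formulas, so an isomorphism of suitable reduced powers carries one to the
other. By \eqref{1.A}, $\delta$ then holds almost everywhere for the second
ideal too. This says exactly that $\delta$ is implied by one of its
$h$-consequences.

The tools are classical: two lemmas on $h$-formulas due to Palyutin
\cite{Pal} and Palmgren \cite{Palm}, and the Keisler--Shelah theorem
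\cite{Kei,She}. We prove all three, so that the proof of Theorem~\ref{T.A}
quotes nothing beyond \L o\'s's theorem. Fronteau \cite[\S1]{Fro} combined
these tools to show that structures with the same $h$-sentences have
isomorphic reduced powers, and deduced preservation theorems. That work and
Omarov's theorem are the closest precedents for Proposition~\ref{P.main}.
They start from a first-order property of reduced products, whereas we assume
only invariance under isomorphisms. The use of $\delta$ and $\supp_=$, and
the idea of applying \eqref{1.A} to ultrapowers of reduced products, come
from \cite{FGT}. For varieties of algebras, a related four-variable formula
characterizes the strict refinement property; see Willard \cite{Wil} and
S\'anchez Terraf \cite{ST}.

One more condition appears in \cite[Theorem~3.8]{FGT}. It is asserted there
that, for a countable language, it suffices to check \eqref{1.A} on reduced
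products indexed by $\bbN$. We have left this condition out of
Theorem~\ref{T.A} because the assertion is false as stated.

\begin{thm}\label{T.B}
For every infinite cardinal $\lambda$ there is an infinite structure $\cA$,
in a language of four unary function symbols, with the following properties.
Every isomorphism between reduced powers of $\cA$ over index sets of size at
most $\lambda$ is coordinate respecting, but the full class $\{\cA\}$ does
not recognize coordinates.
\end{thm}

Section~\ref{S.Prelim} contains the definitions and the classical tools.
Theorem~\ref{T.A} is proved in Section~\ref{S.Main} and Theorem~\ref{T.B} in
Section~\ref{S.Limiting}. In Section~\ref{S.Concluding} we record hypotheses
under which the index set $\bbN$ does suffice.

\section{Preliminaries}\label{S.Prelim}

We work in ZFC. Structures are nonempty, ideals are proper, and a set is
\emph{positive} if it does not belong to the ideal under discussion.
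Throughout, $\fC$ is a nonempty class of $\calL$-structures, not necessarily
elementary, and $\Th(\fC)$ is the set of sentences true in all its members.

\subsection{Reduced products}
Let $\cI$ be an ideal on $\bbI$ and let $\cM=\prod_\cI\cM_i$. For a tuple
$\bar a$ in $\cM$ represented by $(\bar a_i)_i$ and any formula $\theta$,
write
\[
\cM\aem\theta(\bar a)\quad\Leftrightarrow\quad
\{i\mid \cM_i\models\neg\theta(\bar a_i)\}\in\cI,
\]
and say that $\theta(\bar a)$ holds \emph{almost everywhere}. For atomic
$\theta$ this is the definition of $\cM\models\theta(\bar a)$. In general it
depends on the presentation of $\cM$ as a reduced product.

For $a,b\in\cM$ let $\supp_=(a,b)\in\cP(\bbI)/\cI$ be the class of
$\{i\mid a_i=b_i\}$. The function $\supp_=$ is surjective when all factors
have at least two elements. We reserve the letter $\delta$ for the formula
$x=x'\to y=y'$, so that
\begin{equation}\label{eq.delta}
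\cM\aem\delta(a,a',b,b')\quad\Leftrightarrow\quad
\supp_=(a,a')\subseteq\supp_=(b,b').
\end{equation}
For $S\in\cP(\bbI)/\cI$, restricting the index set to a representative of $S$
gives a reduced product $\cM\rs S$ and a surjection
$\pi_S\colon\cM\to\cM\rs S$. (For $S=0$ we get the one-point structure in
which all relations hold.) Thus
\begin{equation}\label{eq.pi}
\pi_S(a)=\pi_S(b)\quad\Leftrightarrow\quad S\subseteq\supp_=(a,b).
\end{equation}
To say that $\cM$ \emph{interprets} some of these objects means that they are
definable without parameters in $\cM^{\mathrm{eq}}$, with $\cM$ as the home
sort. The interpretation is \emph{uniform} if the same formulas work in all
reduced products of members of $\fC$.

\subsection{Recognizing coordinates}
The first definition below follows \cite[Definitions 2.4 and 2.5]{FGT}, where
`coordinate respecting' carries the qualifier `isomorphically'.

\begin{definition}
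An isomorphism $\Phi\colon\prod_\cI\cM_i\to\prod_\cJ\cN_j$ is
\emph{coordinate respecting} if there is a Boolean algebra isomorphism
$\alpha\colon\cP(\bbI)/\cI\to\cP(\bbJ)/\cJ$ for which all the maps
$\pi_S(a)\mapsto\pi_{\alpha(S)}(\Phi(a))$ are well defined. The class $\fC$
\emph{recognizes coordinates} if all isomorphisms between reduced products of
its members are coordinate respecting. It is \emph{full} if each member has
at least three elements and interprets each relation symbol by a nonempty
set.
\end{definition}

\begin{definition}
An isomorphism $\Phi\colon\cM\to\cN$ between reduced products \emph{respects}
a formula $\theta(\bar x)$ if, for all $\bar a$,
\[
\cM\aem\theta(\bar a)\quad\Leftrightarrow\quad\cN\aem\theta(\Phi(\bar a)).
\]
We call $\theta$ \emph{$\fC$-invariant} if it is respected by all
isomorphisms between reduced products of members of $\fC$.
\end{definition}

\subsection{\texorpdfstring{$h$}{h}-formulas}
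The \emph{$h$-formulas} are generated from the atomic formulas by $\wedge$,
$\exists$, $\forall$, and the operation
\[
h_x(\varphi,\psi):=(\exists x)\varphi\wedge(\forall x)(\varphi\to\psi).
\]
The next two lemmas come from \cite{Pal,Palm}; see also \cite[\S1]{Fro}.
Parameters are suppressed in their proofs.

\begin{lemma}\label{L.Los}
If $\cM$ is a reduced product and $\varphi$ is an $h$-formula, then
$\cM\models\varphi(\bar a)$ if and only if $\cM\aem\varphi(\bar a)$.
\end{lemma}

\begin{proof}
We use induction. Atomic formulas and conjunctions are immediate, and for
$\exists$ one chooses witnesses coordinatewise. Since $(\forall x)\psi$ is
equivalent to $h_x(x=x,\psi)$, only $h_x(\varphi,\psi)$ remains. By the
existential case we may assume that $(\exists x)\varphi$ holds both in $\cM$
and almost everywhere.

If $(\forall x)(\varphi\to\psi)$ holds almost everywhere, then it holds in
$\cM$ by the inductive hypothesis. If it fails on a positive set, choose
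$b_i$ satisfying $\varphi\wedge\neg\psi$ on that set and satisfying $\varphi$
at almost all other indices. The inductive hypothesis gives
$\cM\models\varphi(b)\wedge\neg\psi(b)$.
\end{proof}

We write $\cA^\cJ$ for the reduced power of $\cA$ by an ideal $\cJ$, and
identify elements of $\cA$ with the classes of constant sequences. An
ultrapower $\cA^\cU$ is the reduced power by the ideal dual to $\cU$. The
ideal of finite subsets of $\bbN$ is denoted $\Fin$.

\begin{lemma}\label{L.Fin}
If $\bar a$ in $\cA$ and $\bar b$ in $\cB$ satisfy the same $h$-formulas,
then $(\cA^{\Fin},\bar a)\equiv(\cB^{\Fin},\bar b)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.Los} the tuples still satisfy the same $h$-formulas in the
reduced powers. So it is enough to show that each formula is equivalent,
simultaneously in all reduced powers by $\Fin$, to a Boolean combination of
$h$-formulas. By induction and disjunctive normal form, we need only treat
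$(\exists x)(\varphi\wedge\bigwedge_{k=1}^n\neg\psi_k)$, where $n\geq1$ and
$\varphi,\psi_1,\dots,\psi_n$ are $h$-formulas. We claim that this is
equivalent to
\[
\bigwedge_{k=1}^n(\exists x)(\varphi\wedge\neg\psi_k),
\quad\text{that is, to}\quad
(\exists x)\varphi\wedge\bigwedge_{k=1}^n\neg h_x(\varphi,\psi_k).
\]
One direction is trivial. For the other, let $c^k$ satisfy
$\varphi\wedge\neg\psi_k$. By Lemma~\ref{L.Los} there are infinite sets
$T_k\subseteq\bbN$ such that $\psi_k(c^k_i)$ fails for $i\in T_k$, and by
shrinking them we can make them pairwise disjoint. Put $c_i=c^k_i$ for
$i\in T_k$ and $c_i=c^1_i$ at the remaining indices. By Lemma~\ref{L.Los}
again, $c$ satisfies $\varphi$ and none of the $\psi_k$.
\end{proof}

\subsection{Reduced powers of reduced products}
The following is the usual Fubini construction.

\begin{lemma}\label{L.Fubini}
Let $\cM=\prod_\cI\cM_i$ and let $\cJ$ be an ideal on $\bbJ$. Then $\cM^\cJ$
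can be presented as a reduced product of the structures $\cM_i$, indexed by
$(j,i)\in\bbJ\times\bbI$, so that for every formula $\theta$ and every
$\bar a$ in $\cM$,
\[
\cM^\cJ\aem\theta(\bar a)\quad\Leftrightarrow\quad\cM\aem\theta(\bar a).
\]
\end{lemma}

\begin{proof}
Use the ideal of all $X\subseteq\bbJ\times\bbI$ such that
\[
\{j\mid\{i\mid(j,i)\in X\}\notin\cI\}\in\cJ.
\]
The structure $\cM^\cJ$ is a quotient of $\prod_{(j,i)}\cM_i$, and an atomic
formula holds in it exactly when the set of pairs at which it fails lies in
this ideal. The last assertion holds because $\bbJ\times Y$ lies in the ideal
if and only if $Y\in\cI$.
\end{proof}

\subsection{The Keisler--Shelah theorem}

\begin{theorem}[\cite{Kei,She}]\label{T.KS}
If $\cA\equiv\cB$, then $\cA^\cU\cong\cB^\cU$ for some ultrafilter $\cU$.
\end{theorem}

Only the statement is used later, and a reader who knows it can go on to
\S\ref{S.Main}. The proof below is a streamlined form of Shelah's and, like
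his, uses the independent functions of Engelking and Kar\l owicz \cite{EK}.

\begin{lemma}\label{L.guess}
Let $\kappa$ be an infinite cardinal, $\lambda=2^\kappa$, and
$\mu=2^\lambda$. There is an ideal on a set $K$ of size $\lambda$ with the
following property. If $0<|B|\leq\kappa$ and $g_t\colon X_t\to B$ are fewer
than $\mu$ functions with positive domains $X_t\subseteq K$, then some
$g\colon K\to B$ agrees with each $g_t$ on a positive set.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it has size at most $\kappa$. Let $K$ consist of
the pairs $(s,r)$ where $s\subseteq\lambda$ is small and $r$ is a small
partial function from $\cP(s)$ to $\kappa$. Then
$|K|=\lambda^\kappa=\lambda$. For $\xi\subseteq\lambda$ let
$f_\xi(s,r)=r(\xi\cap s)$, or $0$ if this is undefined. For a small partial
function $p$ from $\cP(\lambda)$ to $\kappa$, let
\[
K_p=\{k\in K\mid f_\xi(k)=p(\xi)\text{ for all }\xi\in\dom(p)\}.
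\]
This set is nonempty: choose a small $s$ on which the members of $\dom(p)$
have distinct traces, and put $r(\xi\cap s)=p(\xi)$.

Declare $X\subseteq K$ positive if there is a small $W\subseteq\cP(\lambda)$,
called a \emph{witness}, such that $X$ meets $K_p$ whenever
$\dom(p)\cap W=\emptyset$. Then $K$ is positive and $\emptyset$ is not. A
union of nonpositive sets $Y_\gamma$, $\gamma<\kappa$, is nonpositive.
Indeed, given a small $W$, recursively choose $p_\gamma$ with
$K_{p_\gamma}\cap Y_\gamma=\emptyset$ and with domain disjoint from $W$ and
from the earlier domains. For $p=\bigcup_\gamma p_\gamma$, the set $K_p$
misses every $Y_\gamma$. In particular, the nonpositive sets form an ideal.

Now let the $g_t$ be given, and assume $B\subseteq\kappa$. By the last
paragraph we can shrink $X_t$ to a positive set on which $g_t$ has a constant
value $\gamma_t$. Let $W_t$ be a witness for this smaller $X_t$. Since
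$|\bigcup_tW_t|<\mu$, some $\xi\subseteq\lambda$ lies in no $W_t$. Then
$\{k\in X_t\mid f_\xi(k)=\gamma_t\}$ is positive with witness
$W_t\cup\{\xi\}$, because any $p$ whose domain avoids this set can be
extended by $\xi\mapsto\gamma_t$. So any $g\colon K\to B$ that equals $f_\xi$
on $f_\xi^{-1}[B]$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.KS}]
Apply Lemma~\ref{L.guess} with $\kappa$ at least the size of the language and
of the universes $A$ and $B$. We recursively choose $a_\alpha\in A^K$ and
$b_\alpha\in B^K$ for $\alpha<\mu$. For a finite set $\Delta$ of formulas
with free variables among the $x_\alpha$, let $X_\Delta$ be the set of
$k\in K$ such that the assignments $x_\alpha\mapsto a_\alpha(k)$ in $\cA$ and
$x_\alpha\mapsto b_\alpha(k)$ in $\cB$ satisfy the same members of $\Delta$.
We require each $X_\Delta$ to be positive as soon as it is defined. If
$\Delta$ consists of sentences, then $X_\Delta=K$.

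At stage $\alpha$, let $a_\alpha$ be arbitrary. Suppose that the free
variables of $\Delta$ have indices at most $\alpha$. Let $\Delta'$ consist of
the formulas $(\exists x_\alpha)\chi$, where $\chi$ is a conjunction that
selects each member of $\Delta$ or its negation. The set $X_{\Delta'}$ is
already defined and positive. For $k\in X_{\Delta'}$ there is
$g_\Delta(k)\in B$ such that setting $b_\alpha(k)=g_\Delta(k)$ puts $k$ into
$X_\Delta$. Up to renaming bound variables there are at most
$|\alpha|+\kappa<\mu$ sets $\Delta$, so Lemma~\ref{L.guess} supplies a
$b_\alpha$ that works for all of them. Symmetrically, we could prescribe
$b_\alpha$ and find $a_\alpha$.

Since $\kappa^\lambda=\mu$, by alternating we can exhaust both $A^K$ and
$B^K$. As $X_{\Delta_1}\cap X_{\Delta_2}=X_{\Delta_1\cup\Delta_2}$, some
ultrafilter $\cU$ contains every $X_\Delta$. By \L o\'s's theorem,
$a_\alpha/\cU\mapsto b_\alpha/\cU$ is a well-defined isomorphism.
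\end{proof}

\section{Proof of Theorem~\ref{T.A}}\label{S.Main}

Each condition of Theorem~\ref{T.A} will turn out to say that $\delta$ is
$\fC$-invariant.

\subsection{Coordinates, supports, and interpretations}

\begin{lemma}\label{L.delta}
An isomorphism $\Phi\colon\cM\to\cN$ between reduced products of structures
with at least two elements is coordinate respecting if and only if it
respects $\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq.delta} and the surjectivity of $\supp_=$, the map $\Phi$
respects $\delta$ if and only if there is an isomorphism $\alpha$ of the
Boolean algebras such that
\begin{equation}\label{eq.alpha}
\alpha(\supp_=(a,b))=\supp_=(\Phi(a),\Phi(b))\quad\text{for all }a,b\in\cM.
\end{equation}
By \eqref{eq.pi}, $\alpha$ witnesses that $\Phi$ is coordinate respecting if
and only if the inclusion $\subseteq$ always holds in \eqref{eq.alpha}. It
remains to derive the reverse inclusion from this one.

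Let $S=\alpha^{-1}(\supp_=(\Phi(a),\Phi(b)))$, and let $c$ agree with $b$ on
$S$ and with $a$ on the complement of $S$. Then $\Phi(c)$ agrees with
$\Phi(b)$, hence with $\Phi(a)$, on $\alpha(S)$. It also agrees with
$\Phi(a)$ on the complement of $\alpha(S)$. Therefore $\Phi(c)=\Phi(a)$, so
$c=a$ and $S\subseteq\supp_=(a,b)$.
\end{proof}

The interpretation in the next lemma is the one used in \cite[\S3.1]{FGT}.

\begin{lemma}\label{L.interpret}
Let $\fC$ be full. In Theorem~\ref{T.A}, condition \eqref{3.A} implies the
uniform versions of \eqref{2.A} and \eqref{4.A}. Each of \eqref{2.A} and
\eqref{4.A}, uniform or not, implies that $\delta$ is $\fC$-invariant.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.Los}, an $h$-formula equivalent to $\delta$ defines the
preorder \eqref{eq.delta} on $\cM^2$ in every reduced product $\cM$ of
members of $\fC$. The associated partial order is $\cP(\bbI)/\cI$, the
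quotient map is $\supp_=$, and the Boolean operations are definable from the
order. Now \eqref{eq.pi} defines the kernel of $\pi_S$ from $S$. The
functions and constants of $\cM\rs S$ are induced by those of $\cM$. Each
relation $R^{\cM\rs S}$ is the image of $R^\cM$, since by fullness a tuple
satisfying $R$ on $S$ can be altered off $S$ so as to satisfy $R$ there too.

Next assume \eqref{2.A} or \eqref{4.A}. Then the relation \eqref{eq.delta} is
definable without parameters in each reduced product of members of $\fC$. In
case \eqref{2.A} it is defined by
$(\forall S)(\pi_S(a)=\pi_S(a')\to\pi_S(b)=\pi_S(b'))$. Hence all
automorphisms of such reduced products respect $\delta$. Given an isomorphism
$\Phi\colon\cM\to\cN$, view $\cM\times\cN$ as a reduced product over the
disjoint union of the index sets. It has the automorphism
$(a,b)\mapsto(\Phi^{-1}(b),\Phi(a))$. Applying this to $(\bar a,\bar b)$,
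where $\bar b$ has four equal entries, shows that $\cM\aem\delta(\bar a)$ if
and only if $\cN\aem\delta(\Phi(\bar a))$.
\end{proof}

\subsection{Invariance implies equivalence to an
\texorpdfstring{$h$}{h}-formula}
This is the main step. It applies to any class $\fC$, full or not.

\begin{proposition}\label{P.main}
Suppose that $\theta(\bar x)$ is $\fC$-invariant and is satisfiable in some
member of $\fC$. Then $\theta$ is equivalent to an $h$-formula modulo
$\Th(\fC)$.
\end{proposition}

\begin{proof}
Let $\bbI$ be the set of formulas in $\bar x$ that are satisfiable in some
member of $\fC$. For $i\in\bbI$ choose $\cM_i\in\fC$ and a tuple $\bar a_i$
satisfying $i$ in $\cM_i$. Put
\[
[\varphi]=\{i\in\bbI\mid\cM_i\models\varphi(\bar a_i)\}.
\]
If $[\varphi]=[\psi]$, then $\neg(\varphi\leftrightarrow\psi)\notin\bbI$, so
$\varphi$ and $\psi$ are equivalent modulo $\Th(\fC)$.

Let $\Gamma$ be the set of $h$-formulas $\gamma(\bar x)$ with
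$[\theta]\subseteq[\gamma]$. It is nonempty and closed under conjunction, and
$[\theta]\neq\emptyset$. Hence
\begin{align*}
\cI&=\{X\subseteq\bbI\mid X\cap[\theta]=\emptyset\},\\
\cJ&=\{X\subseteq\bbI\mid X\cap[\gamma]=\emptyset
\text{ for some }\gamma\in\Gamma\}
\end{align*}
are ideals. The sequence $(\bar a_i)_i$ represents a tuple $\bar a$ in
$\cM=\prod_\cI\cM_i$ and a tuple $\bar b$ in $\cN=\prod_\cJ\cM_i$. For every
formula $\varphi(\bar x)$ we have
\begin{align}
\cM\aem\varphi(\bar a)&\quad\Leftrightarrow\quad
[\theta]\subseteq[\varphi],\label{eq.M}\\
\cN\aem\varphi(\bar b)&\quad\Leftrightarrow\quad
[\gamma]\subseteq[\varphi]\text{ for some }\gamma\in\Gamma.\label{eq.N}
\end{align}
If $\varphi$ is an $h$-formula, both right-hand sides say that
$\varphi\in\Gamma$. So $\bar a$ and $\bar b$ satisfy the same $h$-formulas,
by Lemma~\ref{L.Los}. Lemma~\ref{L.Fin} and Theorem~\ref{T.KS}, applied with
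constants naming the tuples, give an ultrafilter $\cU$ and an isomorphism
\[
\Phi\colon(\cM^{\Fin})^\cU\to(\cN^{\Fin})^\cU
\quad\text{with}\quad\Phi(\bar a)=\bar b.
\]
By two applications of Lemma~\ref{L.Fubini}, both sides are reduced products
of members of $\fC$, and the formulas that hold almost everywhere of $\bar a$
and of $\bar b$ are unchanged. We have $\cM\aem\theta(\bar a)$ by
\eqref{eq.M}, and $\Phi$ respects $\theta$, so $\cN\aem\theta(\bar b)$. By
\eqref{eq.N} there is $\gamma\in\Gamma$ with $[\gamma]\subseteq[\theta]$.
Thus $[\gamma]=[\theta]$, and $\gamma$ is the required $h$-formula.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{T.A}]
By Lemma~\ref{L.delta}, \eqref{1.A} holds if and only if $\delta$ is
$\fC$-invariant. This implies \eqref{3.A} by Proposition~\ref{P.main}. By
Lemma~\ref{L.interpret}, \eqref{3.A} implies \eqref{2.A} and \eqref{4.A} with
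uniform interpretations, and each of \eqref{2.A} and \eqref{4.A} implies that
$\delta$ is $\fC$-invariant. Thus \eqref{1.A}--\eqref{4.A} are equivalent.

Substituting $z$ for $x'$ and $y'$ shows that \eqref{3.A} implies
\eqref{5.A}. For the converse consider the formula
\begin{equation}\label{eq.three}
(\forall u)\Bigl[(y'=y\to u=y)\to
(\exists v)\bigl((x'=x\to v=x)\wedge(u=v\leftrightarrow y=v)\bigr)\Bigr].
\end{equation}
The two inner implications and both halves of the biconditional are instances
of the formula in \eqref{5.A}, and the antecedent is satisfied by $u=y$. So
\eqref{5.A} makes \eqref{eq.three} equivalent to an $h$-formula. We check
that \eqref{eq.three} is equivalent to $\delta$ in every set with at least
three elements. If $x\neq x'$, it holds with any $v\notin\{u,y\}$. If $y=y'$,
the antecedent forces $u=y$, and it holds with $v=x$. If $x=x'$ and
$y\neq y'$, it says $(\forall u)(u=x\leftrightarrow y=x)$, which is false.
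\end{proof}

\section{A limiting example}\label{S.Limiting}

The ultrafilter in Proposition~\ref{P.main} lives on a set whose size depends
on the structures as well as on the language. Theorem~\ref{T.B} shows that
this cannot be avoided. The idea is to encode $\delta$ by infinite
cardinalities, which isomorphisms preserve and first-order formulas do not
detect. (A different example, in an uncountable language, is given in
\cite[Example~7.5]{FGT}.)

\begin{proof}[Proof of Theorem~\ref{T.B}]
Regard four unary functions on a set $A$ as a single map $f\colon A\to A^4$.
Call such a structure \emph{layered} if all fibres of $f$ are infinite and
there is $o\in A$ with $f(o)=(o,o,o,o)$ such that $A$ is the union of the
increasing chain of substructures
\[
A_0=\{o\},\qquad A_{n+1}=f^{-1}[A_n^4].
\]
With $A_{-1}=\emptyset$, the set $A_{n+1}\setminus A_n$ is the disjoint union
of the infinite sets $f^{-1}(\bar a)\setminus\{o\}$ for
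$\bar a\in A_n^4\setminus A_{n-1}^4$. Consequently any two countable layered
structures are isomorphic, by matching these sets one level at a time. We can
also build a layered structure level by level with prescribed infinite fibre
sizes. Let $\cA$ be one in which
\[
|f^{-1}(\bar a)|=
\begin{cases}
\aleph_0&\text{if }\delta(\bar a)\text{ holds},\\
(2^\lambda)^+&\text{otherwise.}
\end{cases}
\]

Let $\cM$ be a reduced power of $\cA$ over an index set of size at most
$\lambda$. The fibre of $f$ over $\bar a\in\cM^4$ consists of the classes of
the sequences in $\prod_if^{-1}(\bar a_i)$. If $\cM\aem\delta(\bar a)$, it
has at most $\aleph_0^\lambda=2^\lambda$ elements. Otherwise
$\delta(\bar a_i)$ fails on a positive set, and there are $(2^\lambda)^+$
such sequences that differ pairwise at every index in that set. Therefore
\[
\cM\aem\delta(\bar a)\quad\Leftrightarrow\quad
|f^{-1}(\bar a)|\leq2^\lambda.
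\]
It follows that every isomorphism between such reduced powers respects
$\delta$, and so is coordinate respecting by Lemma~\ref{L.delta}.

Now take a countable $\cB\preceq\cA$. It contains $o$, its fibres are
infinite by elementarity, and it is layered by the sets $B_n=B\cap A_n$. Its
square is layered by the sets $B_n\times B_n$. Hence
$\cB\cong\cB\times\cB$. The Boolean algebras attached to these two products
have two and four elements, so $\{\cB\}$ does not recognize coordinates.
Since $\Th(\cA)=\Th(\cB)$, Theorem~\ref{T.A} implies that $\{\cA\}$ does not
either.
\end{proof}

\section{Concluding remarks}\label{S.Concluding}

A class \emph{recognizes coordinates in $\bbN$} if all isomorphisms between
reduced products of its members indexed by $\bbN$ are coordinate respecting.
With $\lambda=\aleph_0$, Theorem~\ref{T.B} refutes
\cite[Proposition~3.5]{FGT} and the implication from (2) to (1) in
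\cite[Theorem~3.8]{FGT}. The forcing argument given there needs the class to
go on recognizing coordinates in $\bbN$ after the collapse, but the collapse
can add isomorphisms. What remains true is the case treated in \cite{FGT}
before forcing is invoked, and our proof recovers it.

\begin{proposition}\label{P.CH}
Assume CH. Let $\fC$ be a full class in a countable language which either is
closed under elementary substructures or consists of structures of size at
most $2^{\aleph_0}$. If $\fC$ recognizes coordinates in $\bbN$, then it
recognizes coordinates.
\end{proposition}

\begin{proof}
Run the proof of Proposition~\ref{P.main} with $\theta=\delta$. The set
$\bbI$ is countable, and the $\cM_i$ can be chosen of size at most
$2^{\aleph_0}$. For a nonprincipal ultrafilter $\cU$ on $\bbN$, the
ultrapowers of $(\cM^{\Fin},\bar a)$ and $(\cN^{\Fin},\bar b)$ are
elementarily equivalent, $\aleph_1$-saturated, and of size $\aleph_1$. They
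are therefore isomorphic. Their index set $\bbN\times\bbN\times\bbI$ is
countable, so the isomorphism respects $\delta$ by Lemma~\ref{L.delta}. This
was the only use of invariance, and condition \eqref{3.A} of
Theorem~\ref{T.A} follows.
\end{proof}

\begin{question}
Can CH be omitted from Proposition~\ref{P.CH} when $\fC$ is an elementary
class?
\end{question}

\end{document}
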